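# The non-separable Kasparov product without nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi recently constructed an analytic KK-theory $KK^{\rm fc}$ for arbitrary C\*-algebras, using nets of Fredholm operators. We give a short proof of his main theorem. Up to homotopy, such a net carries only a compatible family of operator homotopy classes, one for each separable subalgebra. The product can therefore be defined, and proved associative, for single operators. The only substantial results we quote are Kasparov's classical stabilization and technical theorems.

## 1. Introduction

Kasparov's product [K] requires separability assumptions. Skandalis [S2] removed them by passing to the groups $\varprojlim_S KK(S,B)$, where $S$ runs over the separable subalgebras of $A$; see [AAS, §2.1]. There are also ∞-categorical extensions; see [BD]. Neither construction represents a class on a single Hilbert module carrying an action of all of $A$. Choi [C] introduced a theory that does, and proved the following. The definitions are recalled in §2.

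**Theorem** ([C, Theorem 1.4]). *Let $A,B,C$ be arbitrary C\*-algebras.*

1. *$KK^{\rm fc}(A,B)$ is a set, and is an abelian group under direct sum.*
2. *There is a bilinear associative product $KK^{\rm fc}(A,B)\times KK^{\rm fc}(B,C)\to KK^{\rm fc}(A,C)$, which defines an additive category $\mathrm{KK}^{\rm fc}$.*
3. *There is a canonical functor $\mathrm{C^*Alg}\to\mathrm{KK}^{\rm fc}$. It is homotopy invariant, preserves finite direct sums, and inverts the corner embedding $A\to\mathbb K(H)\otimes A$ for every Hilbert space $H\ne0$.*
4. *If $A$ is separable, the natural maps*
$$\operatorname*{colim}_{B_0\subset B\text{ separable}}KK(A,B_0)\xrightarrow{\ \alpha\ }KK(A,B)\xrightarrow{\ \beta\ }KK^{\rm fc}(A,B)$$
*are isomorphisms.*

The statement about $\alpha$ is due to Skandalis [S2]. The only proof of the whole theorem that I know is Choi's. It constructs the product as a net and makes coherent choices along that net.

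**What is new** is the proof, which differs in three ways.

* We replace a net by a point of an inverse limit of sets of path components (Proposition 2.2). Coherence then follows from uniqueness for single operators. This removes the finite down set reduction, the Olsen–Zame theorem, the separable fiberings, and the existence and uniqueness proofs for product nets in [C, §§5.6, 6.2, 6.3].
* Associativity becomes one computation with matrices (Proposition 4.3). Homotopy invariance of the product follows from it formally.
* One explicit inverse map gives both isomorphisms in (4). We need neither the gluing of modules, nor the homotopy reduction, nor the non-degenerate reduction of [C, §§5.3–5.4].

Section 7 checks that our product agrees with Choi's and with Kasparov's. Choi's separate theorem on para-unital algebras [C, Theorem 1.6] is not treated here.

**Credit.** The inverse limit is modelled on [S2], but is taken on a fixed module. Lemmas 2.1, 3.1 and 3.2 are versions of Choi's escaping homotopy, cropping lemma and technical theorem, and are proved here in full. The arguments for set size, inverses, stability and direct sums follow [C]. The connection and positivity conditions, and the method of Lemma 3.3 and Proposition 4.3, come from Connes and Skandalis [CS, S1].

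**Quoted results.** We use two theorems of Kasparov; see [B, §14.6] and [H].

*Stabilization.* A countably generated Hilbert module over a C\*-algebra $R$ is an orthogonal summand of $\ell^2(\mathbb N)\otimes R$.

*Technical theorem.* Let $K$ be a σ-unital graded C\*-algebra. Let $A_1,A_2\subset M(K)$ be σ-unital graded C\*-subalgebras with $A_1A_2\subset K$. Let $\Delta\subset M(K)$ be a separable graded subspace with $[\Delta,A_1]\subset A_1$. Then there is an even $N\in M(K)$ with $0\le N\le1$ such that $(1-N)A_1$, $NA_2$ and $[N,\Delta]$ lie in $K$.

## 2. From nets to cycles

### Conventions

The algebras $A,B,C$ are trivially graded. Hilbert modules are $\mathbb Z/2$-graded, and commutators are graded. The letter $S$ denotes a separable C\*-subalgebra of the algebra acting on the left. We write $T\equiv T'$ if $T-T'$ is compact, and $T\gtrsim0$ if $T$ is positive modulo compacts.

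Let $\widetilde B$ be $B$ with a unit adjoined. For a graded set $I$, let $B^I=\ell^2(I)\otimes\widetilde B$ be the *free* module. A *module over $B$* means a Hilbert $\widetilde B$-module isomorphic to $pB^I$ for an even projection $p$. These are Choi's freely complementable modules. By stabilization they include all countably generated Hilbert $B$-modules.

Write $\mathbb B(E)$ and $\mathbb K(E)$ for the adjointable and compact operators, and put
$$\mathbb L(E)=\{T\in\mathbb B(E):TE\subset EB\}.$$
This is a closed ideal, namely the kernel of $\mathbb B(E)\to\mathbb B(E/EB)$. On $B^I$ it consists of the operators whose matrix entries lie in $B$, and $\mathbb L\cap\mathbb K=\mathbb K(\ell^2I)\otimes B$. An *$(A,B)$-module* is a module over $B$ with an even \*-homomorphism $A\to\mathbb L(E)$.

Put $B[0,1]=C([0,1],B)$. For $E=pB^I$ put $E[0,1]=p\,B[0,1]^I$. This is the space of continuous paths in $E$ that are constant modulo $EB$. A bounded \*-strongly continuous path in $\mathbb L(E)$ acts pointwise as an element of $\mathbb L(E[0,1])$. A norm-continuous path in $\mathbb L(E)\cap\mathbb K(E)$ acts compactly.

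The *defects* of an operator $F$ under $S$ are
$$[F,a],\qquad (F-F^*)a,\qquad (F^2-1)a\qquad(a\in S).$$
Let $\operatorname{Kas}(S,E)$ be the space of odd $F\in\mathbb L(E)$ with compact defects, with the norm topology. "Component" always means path component. Equivalently, $\operatorname{Kas}(S,E)$ consists of the odd elements of $\mathbb L(E)$ that define self-adjoint unitaries in
$$\mathcal Q=\{T:[T,S]\equiv0\}\big/\{T:TS\equiv ST\equiv0\}.$$

Let $g(t)=\max(-1,\min(t,1))$. For $F\in\operatorname{Kas}(S,E)$, the operators $F$, $\operatorname{Re}F$ and $g(\operatorname{Re}F)$ have the same image in $\mathcal Q$, so the segments between them lie in $\operatorname{Kas}(S,E)$. Hence each component contains a self-adjoint contraction. Applying these operations to paths, we see that two points $F,F'$ of a component can be joined by a path bounded by $\max(1,\|F\|,\|F'\|)$, which is self-adjoint if $F$ and $F'$ are.

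### Choi's definition

An *approximate Kasparov bimodule*, or briefly a *net*, is an $(A,B)$-module $E$ with a bounded net $(F_i)$ of odd operators such that, for every $S$, some tail lies in one component of $\operatorname{Kas}(S,E)$. It is *degenerate* if, for every $S$, some tail lies in one component of the subspace of operators with zero defects. A *homotopy* between two nets is a net over $(A,B[0,1])$ whose endpoints are unitarily equivalent to monotone cofinal reindexings of them.

Then $KK^{\rm fc}(A,B)$ is the collection of nets modulo the equivalence relation generated by homotopy, unitary equivalence and addition of degenerate nets [C, §§5.1–5.2].

### Cycles

A *cycle* over $(A,B)$ is an $(A,B)$-module $E$ together with an element
$$x=(x_S)_S\in\varprojlim_{S\subset A}\pi_0\operatorname{Kas}(S,E).$$
Thus $x_S$ is a component of $\operatorname{Kas}(S,E)$, and $x_{S'}\subset x_S$ whenever $S\subset S'$.

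Cycles have evident direct sums and isomorphisms. For $\varphi:A'\to A$, put $(\varphi^*x)_S=x_{\varphi(S)}$. For $\psi:B\to C$, let $(\psi_*x)_S$ be the component containing $x_S\otimes1$ on $E\otimes_\psi\widetilde C$. A *homotopy* is a cycle over $(A,B[0,1])$, and its endpoints are its push-forwards under $\mathrm{ev}_0$ and $\mathrm{ev}_1$.

If $A$ acts by zero, then $\operatorname{Kas}(S,E)$ is a vector space, so $E$ carries exactly one cycle. We call such cycles *null*. Write $x\simeq y$ if $x$ and $y$ become isomorphic after adding null cycles. Every cycle is $\simeq$ one on a free module. Let $\sim$ be the equivalence relation generated by $\simeq$ and homotopy. It respects direct sums, since one can add constant homotopies.

**Lemma 2.1.** *Let $(E,x)$ be a cycle. Suppose that $P_S\subset C_b([0,1),\mathbb B(E))$ are nonempty sets, path-connected in the supremum norm, which decrease as $S$ increases. Suppose that each $(F_t)\in P_S$ is a path in $x_S$ whose defects under $S$ each tend to $0$ in norm as $t\to1$. Then $x\sim0$.*

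*Proof.* Let $p_t$, $0\le t<1$, be a norm-continuous path of rank-one projections on $H=\ell^2(\mathbb N)$ tending strongly to $0$. Let $a\in A$ act on $(H\otimes E)[0,1]$ by $p_t\otimes a$. For $(F_t)\in P_S$ consider $p_t\otimes F_t$. Both paths are extended by $0$ at $t=1$.

The defects of $p_t\otimes F_t$ are $p_t$ tensored with those of $F_t$. They are norm-continuous on $[0,1]$, hence compact. So $P_S$ maps continuously into $\operatorname{Kas}(S,(H\otimes E)[0,1])$ and determines a component, compatibly in $S$. This is a homotopy from $x\oplus(\text{null})$ to a null cycle. ∎

**Proposition 2.2.** *Sending a net to the components containing its tails identifies $KK^{\rm fc}(A,B)$ with the cycles modulo $\sim$, preserving direct sums.*

*Proof.* Every cycle comes from a net: choose a contraction $F_S\in x_S$ for each $S$. Cofinal reindexing does not change the cycle, so a homotopy of nets gives a homotopy of cycles. A degenerate net gives a cycle $\sim0$, by Lemma 2.1 applied to constant paths.

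Conversely, null cycles come from degenerate nets, and homotopies of cycles come from nets. It remains to show that two nets $(F_i)$ and $(F'_j)$ with the same cycle $(E,x)$ are homotopic.

Consider the triples $\lambda=(S,i,j)$ such that the tails starting at $i$ and $j$ lie in $x_S$. They form a directed set under the product order, and the projections to $i$ and $j$ are monotone and cofinal. Choose uniformly bounded paths $h_\lambda$ in $x_S$ from $F_i$ to $F'_j$. For fixed $S_0$, the $h_\lambda$ are eventually paths in $x_{S_0}$. The space of all paths in a path-connected space is path-connected. So the $h_\lambda$ eventually lie in one component of $\operatorname{Kas}(S_0,E[0,1])$, and they form the required homotopy. ∎

We now work only with cycles.

## 3. Combining two operators

Call a separable graded C\*-algebra $J\subset\mathbb B(E)$ *complemented* if $\overline{JE}$ is an orthogonal summand of $E$. The projection $P_J$ onto this summand is the strong limit of an approximate unit of $J$.

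A *support* of a set $\Omega\subset\mathbb B(E)$ is a complemented algebra of the form $\mathcal D\cap\mathbb K(E)$, where $\mathcal D$ is a separable graded C\*-algebra containing $\Omega$ and $1_E$. A support is stable under multiplication by $\Omega$ on either side, and contains every compact element of $C^*(1,\Omega)$.

**Lemma 3.1.** *Let $E=pB^I$.*

*(a) Let $\mathcal D\subset\mathbb B(E)$ be a C\*-algebra containing $p=1_E$, of density at most an infinite cardinal $\kappa$. There is $X\subset I$ with $|X|\le\kappa$ whose coordinate projection $P_X$ commutes with $\mathcal D$ and satisfies $P_Xk=k$ for all compact $k\in\mathcal D$.*

*(b) Every separable set $\Omega\subset\mathbb B(E)$ has a support.*

*Proof.* (a) An adjointable operator has countably many nonzero entries in each row and column. A compact one has countably many in all. Choose dense subsets of $\mathcal D$ and of $\mathcal D\cap\mathbb K(E)$ of size at most $\kappa$. Join $i,i'\in I$ by an edge if some operator in the first subset has nonzero $(i,i')$ entry. Let $X$ be the union of the connected components of this graph that contain an index of a nonzero entry of an operator in the second subset.

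(b) Let $\mathcal D_0$ be the graded C\*-algebra generated by $\Omega$ and $p$, and take a countable $X$ from (a). Put $\mathcal D=C^*(\mathcal D_0,\,p\,\mathbb K(\ell^2X)\,p)$. Then $J=\mathcal D\cap\mathbb K(E)$ is the sum of $\mathcal D_0\cap\mathbb K(E)$ and the ideal generated by $p\,\mathbb K(\ell^2X)\,p$. Hence $\overline{JE}=P_XE$. ∎

**Lemma 3.2.** *Let $E$ be a module and let $J\subset\mathbb B(E)$ be complemented. Let $\Delta,R\subset\mathbb B(E)$ be separable sets with $[\Delta,J]\subset J+\mathbb K(E)$ and $RJ\equiv0$. There is an even $N$ with $0\le N\le1$ and*
$$[N,\Delta]\equiv0,\qquad(1-N)J\equiv0,\qquad RN\equiv0.$$

*Proof.* We may assume that the elements of $\Delta$ and $R$ are homogeneous. Apply Lemma 3.1(a) to $\mathcal D=C^*(1,J,\Delta,R)$. We define $N$ on each of the two resulting summands.

The module $P_XE$ is countably generated. On it, apply the technical theorem with $K=\mathbb K(P_XE)$, $A_1=J+K$ and $A_2=C^*(r^*r:r\in R)$.

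On $(1-P_X)E$ the compact elements of $\mathcal D$ vanish, so $[\Delta,J]\subset J$ and $RJ=0$ hold exactly. The first relation shows that $\Delta$ and $\Delta^*$ preserve the range of $J$ there. So $N=P_J$ works on this summand. ∎

Now let $S$ act on $E$, and let $F,G\in\mathbb L(E)$ be odd and self-adjoint. A complemented algebra $J$ *carries* $F$ if $SJ+FJ\subset J$ and $J$ contains the defects of $F$. For example, if $F\in\operatorname{Kas}(S,E)$, every support of $S\cup\{F\}$ carries $F$.

We call $(F,J,G)$ a *triple* if $J$ carries $F$ and
$$[G,J]\equiv0,\qquad(G^2-1)SJ\equiv0.\tag{1}$$
We use two observations about triples.

**(i)** If $dJ\subset J$, then $[G,d]J\equiv0$. This follows from $[G,dj]=[G,d]j\pm d[G,j]$.

**(ii)** If $G'$ is odd and self-adjoint with $(G'-G)J\equiv0$, then $G'$ also satisfies (1). Indeed $J(G'-G)\equiv0$ by taking adjoints, and $G'^2aj\equiv\pm G'ajG\equiv G^2aj$ for $a\in S$ and homogeneous $j\in J$.

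Define $F\#_JG$ to be the set of self-adjoint $T\in\operatorname{Kas}(S,E)$ such that
$$(T-G)J\equiv0,\qquad a^*[F,T]a\gtrsim0\quad(a\in S).$$

By (i) and (1), Lemma 3.2 applies to $\Delta=S\cup\{F,G\}$ and to the set $R$ consisting of $[F,G]$ and the defects of $G$. For any resulting $N$, put
$$M=1-N,\qquad T_N=\operatorname{Re}\big(M^{1/2}F+N^{1/2}G\big).\tag{2}$$
We are free to enlarge $\Delta$ and $R$ within the hypotheses of Lemma 3.2.

**Lemma 3.3.** *Let $(F,J,G)$ be a triple.*

*(a) $T_N\in F\#_JG$, and $[F,T_N]\gtrsim0$.*

*(b) $F\#_JG$ lies in one component of $\operatorname{Kas}(S,E)$. This component is constant along norm-continuous paths of triples $(F_t,J,G_t)$.*

*Proof.* (a) Modulo compacts, $M$ and $N$ commute with $S$, $F$ and $G$, while $M$ annihilates $J$ and $N$ annihilates $R$. So for $a\in S$ and $j\in J$,
$$\begin{aligned}
{}[T_N,a]&\equiv M^{1/2}[F,a]+N^{1/2}[G,a]\equiv0,\\
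(T_N^2-1)a&\equiv M(F^2-1)a+N(G^2-1)a+(MN)^{1/2}[F,G]a\equiv0,\\
T_Nj&\equiv Gj,\\
[F,T_N]&\equiv2M^{1/2}F^2\gtrsim0.
\end{aligned}$$

(b) We first recall why self-adjoint $T,T'\in\operatorname{Kas}(S,E)$ lie in one component if $a^*[T,T']a\gtrsim0$ for all $a\in S$. The operator $h=[T,T']$ commutes with $S$ modulo compacts, so its negative part satisfies $h_-S\equiv0$. Thus $h\ge0$ in $\mathcal Q$. For $0\le\theta\le\pi/2$, the operator $T_\theta=T\cos\theta+T'\sin\theta$ therefore has $T_\theta^2\ge1$ in $\mathcal Q$. So $g(T_\theta)$ is a path in $\operatorname{Kas}(S,E)$ from $g(T)$ to $g(T')$.

Now let $T,T'\in F\#_JG$. By (ii), we may add $T,T'$ to $\Delta$, and we add $T-G$, $T'-G$ to $R$. Then $T_N\equiv M^{1/2}F+N^{1/2}T$, and
$$a^*[T_N,T]a\equiv M^{1/2}a^*[F,T]a+2N^{1/2}a^*a\gtrsim0.$$
The same holds for $T'$, so both lie in the component of $T_N$.

For a path of triples, choose one $N$ for all $t$. Formula (2) then gives a continuous path. ∎

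## 4. The product

Let $(E_1,x)$ and $(E_2,y)$ be cycles over $(A,B)$ and $(B,C)$. Put $E_{12}=E_1\otimes_{\widetilde B}E_2$. An operator $T$ on $E_1$ acts on $E_{12}$ as $T\otimes1$, which we also write as $T$. In this section all representatives of components are chosen self-adjoint.

Choose an even adjointable isometry $v:E_1\to B^I$. It embeds $E_{12}$ as a summand of $\ell^2(I)\otimes E_2$, so $E_{12}$ is a module over $C$. Since $BE_2\subset E_2C$, the ideal $\mathbb L(E_1)$ maps into $\mathbb L(E_{12})$. In particular $E_{12}$ is an $(A,C)$-module.

For homogeneous $G\in\mathbb B(E_2)$, define
$$\widehat G(e_i\otimes\eta)=(-1)^{|i||G|}e_i\otimes G\eta,\qquad G^v=v^*\widehat Gv.$$
The *amplification* $G\mapsto\widehat G$ extends to a graded \*-homomorphism.

Let $B_0\subset B$ be a separable C\*-subalgebra and let $G\in\operatorname{Kas}(B_0,E_2)$. Let $k:B^I\to B^{I'}$ be compact and homogeneous. Then
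$$\begin{aligned}
\widehat Gk&\equiv(-1)^{|k|}k\widehat G&&\text{if the entries of $k$ lie in }\widetilde B_0,\\
\widehat G^2k&\equiv k&&\text{if the entries of $k$ lie in }B_0.
\end{aligned}\tag{3}$$
For a matrix with one nonzero entry these are the Kasparov conditions. The general case follows because $k$ is the norm limit of its finite submatrices.

For a separable $J\subset\mathbb K(E_1)$, say that $B_0$ is *large for $J$* if the entries of $vJv^*$ lie in $\widetilde B_0$. Such separable $B_0$ exist.

**Lemma 4.1.** *Suppose that $J\subset\mathbb K(E_1)$ carries $F\in x_S$, that $B_0$ is large for $J$, and that $G\in y_{B_0}$. Then $(F,J,G^v)$ is a triple on $E_{12}$.*

*Proof.* On $E_{12}$, the algebra $J$ has range projection $P_J\otimes1$ and still carries $F$. For homogeneous $j\in J$, apply (3) to $k=vjv^*$:
$$G^vj=v^*\widehat Gkv\equiv(-1)^{|j|}v^*k\widehat Gv=(-1)^{|j|}jG^v.\tag{4}$$
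For $a\in S$, the matrix $k=vajv^*$ has entries in $B_0$ and satisfies $vv^*k=k$. So by (3),
$$(G^v)^2aj=v^*\widehat Gvv^*\widehat Gkv\equiv\pm v^*\widehat Gk\widehat Gv\equiv v^*\widehat G^2kv\equiv aj.\qquad∎$$

**Definition.** Let $(xy)_S$ be the component of $\operatorname{Kas}(S,E_{12})$ containing $F\#_JG^v$.

**Proposition 4.2.** *This component is independent of all choices, and $xy$ is a cycle on $E_{12}$.*

*Proof.* We remove the choices in turn.

* *$G$.* Two choices are joined by a self-adjoint path in $y_{B_0}$. Apply Lemma 3.3(b).
* *$B_0$.* Two choices lie in a third, $B_1$, and any $G\in y_{B_1}$ serves for all three. From now on we may enlarge $B_0$ freely.
* *$v$.* Given another isometry $w$, take $B_0$ large for both, with the entries of $wJv^*$ also in $\widetilde B_0$. Computation (4) with $k=wjv^*$ gives $G^wj\equiv(-1)^{|j|}jG^v\equiv G^vj$. Hence $F\#_JG^w=F\#_JG^v$.
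* *$J$.* Two choices lie in a third, by Lemma 3.1(b). If $J\subset J'$, then $F\#_{J'}G^v\subset F\#_JG^v$.
* *$F$.* Join two choices by a self-adjoint path in $x_S$. Let $J$ be a support of $S$ together with the whole path, and apply Lemma 3.3(b).

Finally, if $S\subset S'$, choices made for $S'$ are valid for $S$. So $(xy)_{S'}\subset(xy)_S$. ∎

Taking direct sums of the choices shows that the product distributes over direct sums in each variable. Since $AE_1\subset E_1B$, the product is null if either factor is null. Hence the product respects $\simeq$.

A \*-homomorphism $\varphi:A\to B$ defines a cycle $\langle\varphi\rangle$ on the even module $\widetilde B$, with operator $0$. We have
$$\langle\varphi\rangle y\cong\varphi^*y,\qquad x\langle\psi\rangle\cong\psi_*x.\tag{5}$$
For the first, take $J=\varphi(S)+\mathbb C1$ and note that $G\in0\#_JG$. For the second, $J$ acts compactly on $E_1\otimes_\psi\widetilde C$, so $F\in F\#_J0$.

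**Proposition 4.3.** *For composable cycles, $(xy)z\simeq x(yz)$.*

*Proof.* Let the modules be $E_1,E_2,E_3$. After adding null cycles we may assume $E_1=B^I$ and $E_2=C^{I'}$. Then $E_{12}=C^{I\times I'}$ and $E_{123}=\ell^2(I)\otimes\ell^2(I')\otimes E_3$. We take every $v$ to be the identity. Operators pass to larger tensor products by the graded \*-homomorphisms $T\mapsto T\otimes1$ and $T\mapsto\widehat T$. All routes to $E_{123}$ agree, so we omit these maps from the notation.

Fix $S$, and make the following choices in order.

1. Choose $F_1\in x_S$, a support $J_1$ of $S\cup\{F_1\}$, an algebra $B_0$ large for $J_1$, and $F_2\in y_{B_0}$. By Lemma 3.3(a), choose $F_{12}\in F_1\#_{J_1}F_2$ with $[F_1,F_{12}]\gtrsim0$ on $E_{12}$.
2. Choose a support $J_{12}\subset\mathbb K(E_{12})=\mathbb K(\ell^2I)\otimes\mathbb K(E_2)$ of $S\cup J_1\cup\{F_1,F_2,F_{12}\}$.
3. Choose a support $J_2\subset\mathbb K(E_2)$ of $B_0$, $F_2$ and the $\mathbb K(E_2)$-valued entries of $J_{12}$. Then $J_{12}\subset\mathbb K(\ell^2I)\otimes J_2$.
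4. Choose $C_0$ large for $J_2$ and $J_{12}$, and $F_3\in z_{C_0}$. Choose $F_{23}\in F_2\#_{J_2}F_3$ with $[F_2,F_{23}]\equiv Q$ on $E_{23}$ for some even $Q\ge0$.

Then $F_{12}\in(xy)_S$ and $F_{23}\in(yz)_{B_0}$. It suffices to find one operator lying in both $F_1\#_{J_1}F_{23}$ and $F_{12}\#_{J_{12}}F_3$.

The following operators are compact on $E_{12}$, so by choice 2 they lie in $J_{12}$:
$$(F_{12}-F_2)j,\qquad[F_{12},j]\qquad(j\in J_1),\qquad\text{and the negative part }[F_1,F_{12}]_-.\tag{6}$$
From now on we work on $E_{123}$. Choices 3 and 4 give
$$(F_{23}-F_3)J_{12}\equiv0.\tag{7}$$

Put $J=J_1+J_{12}$. This is a C\*-algebra with $J_{12}$ as an ideal. So $P_{J_{12}}$ commutes with $J_1$, hence with $P_{J_1}$, and therefore $J$ is complemented. It carries $F_1$. The operator $F_{23}$ satisfies (1) on $J_1$ by Lemma 4.1, and on $J_{12}$ by (7) and (ii). Thus $(F_1,J,F_{23})$ is a triple.

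By (6), $(F_{12}-F_2)J\subset J$, so (i) gives $[F_{12}-F_2,F_{23}]J\equiv0$. Also $([F_2,F_{23}]-Q)J\equiv0$, because $J\subset\mathbb K(\ell^2I)\otimes\mathbb B(E_{23})$. Adding these, we get
$$([F_{12},F_{23}]-Q)J\equiv0.$$
Moreover $[F_{12},J]\subset J$ by (6). So, in applying (2) to the triple $(F_1,J,F_{23})$, we may add $F_{12}$ to $\Delta$ and $[F_{12},F_{23}]-Q$ to $R$. We obtain
$$T\equiv M^{1/2}F_1+N^{1/2}F_{23},\qquad T\in F_1\#_JF_{23}\subset F_1\#_{J_1}F_{23}.$$
By (7), $(T-F_3)J_{12}\equiv0$. By (6), $M$ annihilates $[F_1,F_{12}]_-$ modulo compacts, so
$$[F_{12},T]\equiv M^{1/4}[F_1,F_{12}]_+M^{1/4}+N^{1/4}QN^{1/4}\ge0.$$
Hence $T\in F_{12}\#_{J_{12}}F_3$ as well. ∎

## 5. Proof of parts (1)–(3)

**The classes form a set.** Let $x$ be a cycle on $B^I$. Choose contractions $F_S\in x_S$, and for each pair $S\subset S'$ a path in $x_S$ from $F_S$ to $F_{S'}$. Together with $A$ and $1$, these operators generate a C\*-algebra of density at most $\kappa=(|A|+2)^{\aleph_0}$. Lemma 3.1(a) splits the net $(F_S)$, and all the chosen paths, over $B^X\oplus B^{I\setminus X}$ with $|X|\le\kappa$. On the second summand the compact defects vanish, so the net there is degenerate. Thus $x$ is equivalent to a cycle on $B^X$. Up to isomorphism such cycles form a set.

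If $A$ is separable, we need only one operator $F\in x_A$, and $X$ can be taken countable.

**The product descends to classes.** We know that it respects $\simeq$. If $y$ is a homotopy, then $(xy)\langle\mathrm{ev}_t\rangle\simeq x(y\langle\mathrm{ev}_t\rangle)$. By (5), this proves homotopy invariance in the second variable.

For the first variable, let $(E_2,y)$ be a cycle over $(B,C)$. Let $B[0,1]$ act pointwise on $E_2[0,1]$. For separable $S\subset B[0,1]$, let $B_S\subset B$ be the separable algebra generated by the values of the functions in $S$. The constant paths with value in $y_{B_S}$ define a cycle $y'$ over $(B[0,1],C[0,1])$, and (5) gives $y'\langle\mathrm{ev}_t\rangle\cong\langle\mathrm{ev}_t\rangle y$. So for a homotopy $x$, Proposition 4.3 gives
$$(xy')\langle\mathrm{ev}_t\rangle\simeq(x\langle\mathrm{ev}_t\rangle)y,$$
as required.

We therefore have a category whose morphism sets are commutative monoids and whose composition is biadditive. By (5), its identities are $1_B=\langle\mathrm{id}_B\rangle$, and $\varphi\mapsto\langle\varphi\rangle$ is a functor.

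**Inverses.** Let $\overline1_B$ be $1_B$ with the opposite grading. On the module of $1_B\oplus\overline1_B$ all operators are compact, so each $\operatorname{Kas}(S,\cdot)$ is a vector space. Let $P_S$ consist of the paths
$$F_t=\begin{pmatrix}0&e_t\\e_t&0\end{pmatrix},\qquad0\le t<1,$$
where $e_t$ is a continuous path of positive contractions in $B$ with $e_tb\to b$ for all $b\in S$. These sets are convex and decreasing. They are nonempty, as one sees by interpolating a sequential approximate unit of $S$. The defects tend to $0$, so Lemma 2.1 gives $1_B\oplus\overline1_B\sim0$. Hence $x\oplus x\overline1_B\sim0$ for every $x$.

**Homotopy invariance.** Extend our notation by letting a \*-homomorphism $\varphi:A\to\mathbb K(H)\otimes B$ define a cycle $\langle\varphi\rangle_H$ over $(A,B)$, on the even module $H\otimes\widetilde B$ with operator $0$. A homotopy of such maps is a map into $\mathbb K(H)\otimes B[0,1]$, so it gives a homotopy of cycles. The case $H=\mathbb C$ is homotopy invariance of the functor. Note also that $\langle e\otimes\psi\rangle_H\simeq\langle\psi\rangle$ for $\psi:A\to B$ and a rank-one projection $e$.

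**Stability.** Let $\iota(a)=e\otimes a$ be the corner embedding. Let $\mu=\langle\mathrm{id}_{\mathbb K(H)\otimes A}\rangle_H$, a cycle over $(\mathbb K(H)\otimes A,A)$. By (5), $\langle\iota\rangle\mu\simeq1_A$, and $\mu\langle\iota\rangle$ is the cycle of $k\otimes a\mapsto k\otimes e\otimes a$. The flip of $H\otimes H$ is joined to $1$ by a norm-continuous path of unitaries. So this map is homotopic to $k\otimes a\mapsto e\otimes k\otimes a$, which represents the identity.

**Direct sums.** Let $r_t\in M_2(\mathbb C)$ be a path of projections from $e_{11}$ to $e_{22}$. The \*-homomorphisms
$$(a,b)\mapsto e_{11}\otimes(a,0)+r_t\otimes(0,b)$$
show that $1_{A\oplus B}$ is the sum of the classes of the two coordinate endomorphisms. The other biproduct identities already hold for \*-homomorphisms. So $A\oplus B$ is a biproduct. The zero algebra is a zero object, since its identity cycle is null. This completes the proof of (1)–(3). ∎

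## 6. Proof of part (4)

Let $A$ be separable. A cycle is now just a component of $\operatorname{Kas}(A,E)$. The classical group $KK(A,B)$ consists of homotopy classes of pairs $(E,F)$, where $E=EB$ is countably generated and $F\in\operatorname{Kas}(A,E)$. So $\beta$ is well defined, by stabilization. We construct a map $c$ from $KK^{\rm fc}(A,B)$ to the colimit.

Let $E$ be an $(A,B)$-module and $F\in\operatorname{Kas}(A,E)$. A *core* is a separable closed graded subspace $V\subset EB$ such that:

* $V$ is invariant under $A$, $F$ and $F^*$;
* the defects of $F$ lie in the closed span of the rank-one operators $\Theta_{\xi,\eta}$ with $\xi,\eta\in V$.

The defects form a separable subset of $\mathbb K(E)\cap\mathbb L(E)=\mathbb K(EB)$. Hence every separable subset of $EB$ lies in a core.

Given a core $V$, choose a separable $B_0\subset B$ containing $\langle V,V\rangle$. The closed span $W=\overline{VB_0}$ contains $V$, and $(W,F)$ is a classical Kasparov $(A,B_0)$-module. Let $c(E,F)$ be its class in the colimit.

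This class does not depend on $B_0$, because $\overline{VB_0}\otimes_{B_0}B_1\cong\overline{VB_1}$ for $B_0\subset B_1\subset B$. Nor does it depend on $V$. Any two cores lie in a third, and for cores $V\subset V'$ the module
$$\{\xi\in C([0,1],W'):\xi(0)\in W\},$$
with the constant operator $F$, is a classical homotopy. Its defects are compact because they are limits of sums of $\Theta_{\xi,\eta}$ with constant $\xi,\eta\in V$.

Now let $V$ be a core of a pair over $(A,B[0,1])$. Choose a separable $B_0$ with $\langle V,V\rangle\subset B_0[0,1]$. The closures $V_0,V_1$ of the images of $V$ at the endpoints are cores, and $\overline{V\cdot B_0[0,1]}$ is a classical homotopy from $\overline{V_0B_0}$ to $\overline{V_1B_0}$. So $c$ is homotopy invariant, and in particular depends only on the component of $F$. It is additive, and null cycles have the core $0$. Thus $c$ is defined on $KK^{\rm fc}(A,B)$.

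A classical module $E_0$ over a separable $B_0$ is a core of $E_0\otimes_{B_0}B$, so $c\beta\alpha=\mathrm{id}$. A classical module over $B$ has a core that generates it, so $\alpha c\beta=\mathrm{id}$. Hence $\alpha$ is bijective and $\beta$ is injective.

It remains to show that $\beta$ is onto. By §5, every class is represented by a pair $(E,F)$ with $E=B^X$ and $X$ countable. Choose a core $V$ containing the vectors $Te_i$ for $T\in C^*(A,F)$ and $i\in X$. Put $W=\overline{VB}$. Then $(W,F)$ is a classical Kasparov $(A,B)$-module, and $C^*(A,F)$ maps $E$ into $W$. Therefore $M_2(C^*(A,F))$ acts by adjointable operators on $E\oplus W$.

With $r_t$ as in §5, let $a$ act on $E\oplus W$ by $r_t\otimes a$, and take the operator $r_t\otimes F$. Its defects are $r_t$ tensored with those of $F$, and they are compact on $E\oplus W$ because $V$ is a core. This gives a homotopy on $(E\oplus W)[0,1]$ from $(E,F)\oplus(\text{null})$ to $(\text{null})\oplus(W,F)$. The theorem is proved. ∎

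## 7. Agreement with the products of Choi and Kasparov

This section is not needed for the theorem. For $\xi\in E_1$, let $L_\xi:E_2\to E_{12}$ be the map $\eta\mapsto\xi\otimes\eta$.

Suppose that a net on $E_{12}$ is a Kasparov product, in the sense of [C, §6.3], of nets representing $x$ and $y$. Fix $S$, and let $T$ be a sufficiently late member of this net. Choi's definition supplies $F\in x_S$, an isometry $v$, a separable $B_0$, an operator $G\in y_{B_0}$, and a separable graded Hilbert $\widetilde B_0$-module $V\subset E_1$, with the following properties.

* $V$ is invariant under $C^*(S,F)$, and the defects of $F$ lie in $J=\mathbb K(V)$.
* For some closed subspace $H_0\subset\ell^2(I)$, we have $vV\subset H_0\otimes\widetilde B_0$ and $\overline{V\widetilde B}=v^*(H_0\otimes\widetilde B)$.
* $a^*[F,T]a\gtrsim0$ for $a\in S$.
* $(TL_\xi-(-1)^{|\xi|}L_\xi G)L_\eta^*\equiv0$ for homogeneous $\xi,\eta\in V$, and likewise for $T^*$ and $G^*$.

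By the second property, $vv^*$ commutes with the projection $P_0$ onto $H_0\otimes\widetilde B$. So $J$ is complemented, with $P_J=v^*P_0v$. Also $B_0$ is large for $J$. By the first property, $J$ carries $\operatorname{Re}F$.

Apply (3) to the column $v\xi$ and use the last property. This gives $(\operatorname{Re}T-(\operatorname{Re}G)^v)J\equiv0$, and so $[\operatorname{Re}T,J]\equiv0$ by (ii). Since $a^*(F-F^*)a\in J$,
$$a^*[\operatorname{Re}F,\operatorname{Re}T]a\equiv[a^*Fa,\operatorname{Re}T]\equiv a^*[F,T]a\gtrsim0.$$
Thus $\operatorname{Re}T\in\operatorname{Re}F\,\#_J\,(\operatorname{Re}G)^v$, and $T\in(xy)_S$. Every Kasparov product in Choi's sense therefore represents the cycle $xy$.

For classical modules with $A$ and $B$ separable, the same computation applies with $V=E_1$ and $B_0=B$. It shows that $\beta$ takes the classical Kasparov product, as characterized in [CS], to ours.
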